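# A short proof of Breaz's characterization of Σ-pure-injective modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breaz proved that, if there are no measurable cardinals, a module $M$ is Σ-pure-injective if and only if $\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)$. The known proofs pass through a structure theorem for homomorphisms from uncountable products to direct sums. We give a direct proof, using one ultrafilter and one diagonal argument. One more paragraph gives Šaroch's strengthening in ZFC.

## 1. Introduction

Let $M$ be a right module over a unital ring $R$. Write $\operatorname{Add}(M)$ for the class of modules isomorphic to direct summands of direct sums $M^{(J)}$, and $\operatorname{Prod}(M)$ for the corresponding class for products $M^I$. The module $M$ is *Σ-pure-injective* if every $M^{(J)}$ is pure-injective.

As in [1], a cardinal $|I|$ is *measurable* if $I$ carries a nonprincipal countably complete ultrafilter. An ultrafilter fails to be countably complete exactly when it contains a decreasing sequence of sets with empty intersection.

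**Theorem 1** (Breaz [1, Theorem 1.1]). *Assume that there are no measurable cardinals. Then $M$ is Σ-pure-injective if and only if $\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)$.*

Breaz states this under $V=L$, which implies the assumption by Scott's theorem [9].

### Previous results and proofs

Šaroch [8, Theorem 4.3] proved the equivalence in ZFC whenever $|M|$ is not measurable. He also showed that it fails for some modules if there is an $L_{\omega_1\omega}$-compact cardinal [8, §3]. Breaz and Rafiliu [2] extended Theorem 1 to locally finitely presented categories and to compactly generated triangulated categories.

The proofs in [1], [2] and [8] have the same four stages.

1. Establish Chase's lemma [3] for countable products, by a diagonal argument.
2. Apply it to regroupings of an arbitrary product. This shows that a certain ideal on the index set contains the union of a tail of every disjoint sequence, and so is closed under countable unions.
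3. If the ideal is proper, find an atom modulo the ideal and construct a countably complete ultrafilter from it. This gives a structure theorem for maps from products to sums, going back to Dugas and Zimmermann-Huisgen [4] and Eda [5]. See [1, Theorem 2.1], [2, Lemmas 2.3 and 2.4] and [8, Theorem 4.1].
4. Deduce a chain condition from the structure theorem, by a computation with quotient groups and a cardinality estimate. See [1, Proposition 2.3], [2, Proposition 2.6] and [8, Proposition 4.2].

The same ideal method is used in Mihara's recent non-Archimedean version of the structure theorem [7].

### What is new

The contribution of this paper is the proof. We keep Chase's diagonal argument, written out in full, and replace stages 2–4 by the single paragraph labelled Step 1 below.

Two changes make this possible. First, we define our ideal by the *cardinality* of an image. It is then immediate that the ideal is proper and contains the singletons, and stage 4 is not needed. Second, we never construct a countably complete ultrafilter. We take *any* ultrafilter that avoids the ideal, and its countable incompleteness supplies the sets on which to diagonalize. This removes stages 2 and 3.

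The proof does not depend on any of the results above. It uses the classical fact that a descending chain condition implies Σ-pure-injectivity. The earlier proofs quote this fact, and we prove it in the appendix.

## 2. Notation

A submodule $N\subseteq B$ is *pure* if every finite system of $R$-linear equations with constants in $N$ that is solvable in $B$ is solvable in $N$. A module is *pure-injective* if it is a direct summand of every module in which it is pure.

Let $\varphi$ be a finite homogeneous system of linear equations with one distinguished unknown. The values of that unknown in the solutions of $\varphi$ in a module $N$ form a subgroup $\varphi(N)$, called a *pp-subgroup* (or finite matrix subgroup). Every homomorphism $N\to N'$ maps $\varphi(N)$ into $\varphi(N')$. Solving coordinatewise gives
$$\varphi(M^I)=\varphi(M)^I,\qquad \varphi(M^{(J)})=\varphi(M)^{(J)}.$$

**Fact** (Gruson–Jensen [6], Zimmermann [10]). *A module with the descending chain condition on pp-subgroups is Σ-pure-injective.*

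For a subgroup $A\subseteq M$ and a subset $X\subseteq I$, we identify $A^X$ with the group of elements of $A^I$ that vanish outside $X$.

## 3. Proof of Theorem 1

The submodule $M^{(J)}\subseteq M^J$ is pure: restrict a solution of a finite system to the union of the supports of its constants. If $M$ is Σ-pure-injective, this inclusion therefore splits for every $J$, and $\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)$.

Conversely, suppose that $\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)$ but $M$ is not Σ-pure-injective. By the Fact, $M$ has pp-subgroups $P_0\supsetneq P_1\supsetneq\cdots$. Let $P$ be their intersection. Choose an infinite cardinal $\kappa\ge|M|$, a set $J$ with $|J|>\kappa$, and a split epimorphism $f\colon M^I\to M^{(J)}$. Both $f$ and its section preserve pp-subgroups, so
$$f(P_n^I)=P_n^{(J)}\quad\text{for all } n. \tag{1}$$
Let $g\colon M^I\to (M/P)^{(J)}$ be the group homomorphism obtained by reducing $f$ modulo $P$.

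**Step 1: the ultrafilter.** Call $X\subseteq I$ *small* if $|g(P_n^X)|\le\kappa$ for some $n$, and hence for all larger $n$. Singletons are small because $|M|\le\kappa$. Finite unions of small sets are small because $P_n^{X\cup Y}=P_n^X+P_n^Y$. The set $I$ is not small, because $g(P_n^I)=(P_n/P)^{(J)}$ by (1), and $P_n\ne P$. Hence the complements of the small sets all lie in some ultrafilter $\mathcal U$ on $I$. No member of $\mathcal U$ is small, so $\mathcal U$ is nonprincipal. As $|I|$ is not measurable, $\mathcal U$ contains sets $X_0\supseteq X_1\supseteq\cdots$ with empty intersection.

**Step 2: the recursion.** Put $n_0=0$. Given $n_k$ and $x_0,\dots,x_{k-1}\in M^I$, let $F_k\subseteq J$ be the union of the supports of $f(x_0),\dots,f(x_{k-1})$. This set is finite, so at most $\kappa$ elements of $(M/P)^{(J)}$ are supported in it. Since $X_k$ is not small, there are therefore
$$x_k\in P_{n_k}^{X_k}\quad\text{and}\quad j_k\in J\setminus F_k$$
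with $f(x_k)(j_k)\notin P$. Choose $n_{k+1}>n_k$ such that
$$f(x_k)(j_k)\notin P_{n_{k+1}}. \tag{2}$$
The indices $j_k$ are distinct, since $j_k\in F_{k+1}\setminus F_k$.

**Step 3: the sum.** Each $i\in I$ lies in the support of only finitely many $x_k$. So $x=\sum_k x_k\in M^I$ is defined coordinatewise. Fix $k$ and write
$$x=\sum_{l<k}x_l\;+\;x_k\;+\;\sum_{l>k}x_l .$$
Apply $f$ to these three terms and take the coordinate $j_k$. The first gives $0$, since $j_k\notin F_k$. The second gives an element outside $P_{n_{k+1}}$, by (2). The third belongs to $P_{n_{k+1}}^I$, so it gives an element of $P_{n_{k+1}}$, by (1).

Thus $f(x)(j_k)\neq0$ for every $k$. This is impossible, because $f(x)$ has finite support. ∎

## 4. The strengthening in ZFC

The set-theoretic assumption was used only in the last sentence of Step 1. Without it, the argument gives the following.

**Theorem 2** (ZFC). *Suppose there is a cardinal $\kappa$ such that $|M^I/\mathcal U|\le\kappa$ for every set $I$ and every countably complete ultrafilter $\mathcal U$ on $I$. Then $M$ is Σ-pure-injective if and only if $\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)$.*

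Here the ultrapower $M^I/\mathcal U$ is the quotient of $M^I$ by the elements that vanish on a member of $\mathcal U$.

*Proof.* Enlarge $\kappa$ so that it is infinite and at least $|M|$, and follow Section 3 with this $\kappa$. If the ultrafilter $\mathcal U$ of Step 1 is not countably complete, nothing changes. If it is, we choose the sets $X_k\in\mathcal U$ during the recursion, starting with $X_0=I$. At stage $k$, let $K$ be the kernel of the natural map
$$P_{n_k}^{X_k}\longrightarrow M^I/\mathcal U .$$
The index of $K$ is at most $\kappa$ and $X_k$ is not small, so $|g(K)|>\kappa$. Hence in Step 2 we can take $x_k\in K$. Then $X_{k+1}=X_k\setminus\operatorname{supp}x_k$ again belongs to $\mathcal U$. The resulting elements $x_k$ have pairwise disjoint supports, so Step 3 applies. ∎

**Corollary 3** (Šaroch [8, Theorem 4.3]). *If $|M|$ is not measurable, then $M$ is Σ-pure-injective if and only if $\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)$.*

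*Proof.* Let $\mathcal U$ be a countably complete ultrafilter on $I$, and let $x\in M^I$. The ultrafilter $\{A\subseteq M: x^{-1}(A)\in\mathcal U\}$ on $M$ is countably complete, hence principal. So $x$ is constant on a member of $\mathcal U$. Thus $M^I/\mathcal U\cong M$, and Theorem 2 applies. ∎

**Remark.** Theorem 2 is not stated in [8], but it can also be extracted from the longer argument there. Its hypothesis depends only on $|M|$, and no weaker condition on $|M|$ suffices. Indeed, by an observation of Šaroch [8, end of §3], a nonzero free abelian group $F$ satisfies $\operatorname{Add}(F)\subseteq\operatorname{Prod}(F)$ exactly when its countably complete ultrapowers have unbounded cardinality. Such a group is never pure-injective.

## Appendix: proof of the Fact

This is the standard argument, included to make the paper self-contained.

Suppose that $M$ has the descending chain condition on pp-subgroups. Then so does $N=M^{(J)}$, since $\varphi(N)=\varphi(M)^{(J)}$. Let $N$ be pure in $B$. Consider the following system $S$ in unknowns $t_b$, for $b\in B$:
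$$t_{a+b}=t_a+t_b,\qquad t_{br}=t_br,\qquad t_c=c\qquad(a,b\in B,\ r\in R,\ c\in N).$$
A solution of $S$ in $N$ is a retraction $B\to N$. The system has the solution $t_b=b$ in $B$, so by purity each finite part of it is solvable in $N$. By Zorn's lemma, extend $S$ to a maximal system $T$ of linear equations, in the same unknowns and with constants in $N$, whose finite parts are solvable in $N$.

Fix $b\in B$. For finite $E\subseteq T$, the values of $t_b$ in the solutions of $E$ in $N$ form a coset $C_E$ of a pp-subgroup. By the chain condition, one of these cosets is minimal. It is contained in all the others, because $C_{E\cup E'}\subseteq C_E\cap C_{E'}$. Choose $c_b$ in it. Every finite part of $T\cup\{t_b=c_b\}$ is then solvable in $N$, so by maximality the equation $t_b=c_b$ belongs to $T$.

Each equation of $S$ is now solvable together with the finitely many equations $t_b=c_b$ for its unknowns. Hence $(c_b)_{b\in B}$ solves $S$, and $N$ is a direct summand of $B$. ∎
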